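\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{invariant}{Invariant}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}

\title{Fully Dynamic Spectral Radius in Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to maintain a $(1+\eps)$-approximation of the largest adjacency eigenvalue of a graph under edge insertions and deletions, in polylogarithmic time per update for every fixed $\eps>0$. More generally, we approximate the largest singular value of a nonnegative $n\times n$ matrix with polynomially bounded integer entries, in time $2^{O(\eps^{-1}\log^2(2/\eps))}\log^{O(1)}n$ per changed entry. The exponent of $\log n$ does not depend on $\eps$. The algorithm is randomized and works against an oblivious adversary. Its time bound is worst-case: each single update meets it with high probability.

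Earlier fully dynamic algorithms either spend polynomial time per update, such as the $O(n^{1.407})$ algorithm of van den Brand, Nanongkai, and Saranurak from FOCS 2019, or lose a factor $O(\log n)$ by going through directed densest subgraphs. Adil and Saranurak (ICALP 2025) asked whether the top eigenvalue can be approximated multiplicatively in polylogarithmic time per nonzero of an update, and achieved this for decreasing updates. We answer their question for nonnegative matrices in the fully dynamic setting.
\end{abstract}

\section{Introduction}

A dynamic algorithm keeps track of some property of its input while the input is modified, one edge or one entry at a time. One of the most basic numerical properties of a graph $G$ is its \emph{spectral radius} $\lambda(G)$, the largest eigenvalue of its adjacency matrix. It is the growth rate of the number of walks in $G$, and it governs the threshold below which epidemics on $G$ die out quickly~\cite{GMT05}. Its analogue for directed graphs and data matrices, the largest singular value, underlies link analysis~\cite{Kle99} and principal component analysis.

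In the static setting, the power method approximates these values in near-linear time. The dynamic setting is much less understood. Algebraic data structures maintain a $(1+\eps)$-approximation, but need polynomial time for each changed entry~\cite{San04,BNS19}. Data structures for densest subgraphs need only polylogarithmic time~\cite{SW20,LQ23}, but are only known to determine $\lambda(G)$ up to a factor $O(\log n)$~\cite{KV99}. Adil and Saranurak~\cite{AS25} obtained both accuracy and speed for positive semidefinite matrices whose updates can only decrease the eigenvalues. In that work they ask the following.

\begin{question}\label{q:main}
Can the largest eigenvalue of a changing matrix be approximated multiplicatively, in polylogarithmic time per nonzero of each update?
\end{question}

To our knowledge, no constant-factor approximation with polylogarithmic update time was known for the spectral radius of a fully dynamic graph.

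\subsection{Our Contribution}

We answer Question~\ref{q:main} for nonnegative matrices, whose entries may both increase and decrease. We write $\|A\|$ for the largest singular value of $A$. For symmetric nonnegative $A$, this is the largest eigenvalue.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$. Let $A$ be an $n\times n$ matrix with entries in $\{0,1,\dots,U\}$, where $U=n^{O(1)}$. Initially $A=0$, and an oblivious adversary changes one entry per update. There is a randomized algorithm that maintains a number $\tilde\lambda$ such that, for each update, with high probability:
\begin{enumerate}[noitemsep]
\item the update takes $2^{O(\eps^{-1}\log^2(2/\eps))}\cdot\log^{O(1)}n$ time, and
\item afterwards $\tilde\lambda\le\|A\|\le(1+\eps)\tilde\lambda$.
\end{enumerate}
The hidden constants do not depend on $\eps$.
\end{theorem}

Table~\ref{tab:results} compares this with earlier results. Section~\ref{sec:app} derives two consequences.

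\subparagraph{Spectral Radius.}
For fixed $\eps$, we maintain a $(1+\eps)$-approximation of $\lambda(G)$ in $\polylog n$ time per edge update, with no assumption on the degrees or the density of $G$.

\subparagraph{Rank-One Updates.}
We maintain the largest eigenvalue of $\sum_i v_iv_i^{\top}$ under insertions and deletions of nonnegative vectors $v_i$, in $\polylog n$ time per nonzero of the vector.

\medskip\noindent
Question~\ref{q:main} remains open for fully dynamic matrices with entries of both signs. We also leave open a polynomial dependence on $1/\eps$, and adaptive adversaries.

\subsection{Related Work}

\paragraph{Dynamic eigenvalues.}
Golub~\cite{Gol73} and Bunch, Nielsen, and Sorensen~\cite{BNS78} showed how to update a full eigendecomposition after a rank-one change. Frandsen and Sankowski~\cite{FS11} studied the dynamic characteristic polynomial. For the top eigenvalue alone and fixed $\eps$, dynamic matrix inversion gives $O(n^{1.447})$ time per entry update~\cite{San04}, which van den Brand, Nanongkai, and Saranurak~\cite{BNS19} lowered to $O(n^{1.407})$. Adil and Saranurak~\cite{AS25} handle updates $A\gets A-vv^\top$ that keep $A$ positive semidefinite, in polylogarithmic amortized time per nonzero of $v$. They also assume an oblivious adversary. Unlike us, they allow signed entries and maintain an eigenvector.

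\paragraph{Orientations and densest subgraphs.}
Kopelowitz, Krauthgamer, Porat, and Solomon~\cite{KKPS14} obtained worst-case bounds for dynamic low out-degree orientations by keeping the out-degrees of neighbors balanced. Sawlani and Wang~\cite{SW20} combined such a local condition with duplicated edges to approximate the densest subgraph. Chekuri and Quanrud~\cite{CQ22}, and Christiansen, Holm, van der Hoog, Rotenberg, and Schwiegelshohn~\cite{CHHRS22}, refined this approach. The latter recover an orientation from the majority of the copies of each edge. Section~\ref{sec:invariants} uses the local condition, the duplication, and the majority rule.

The directed density of Kannan and Vinay~\cite{KV99} is within a factor $O(\log n)$ of the top singular value of a $0/1$ matrix. Charikar~\cite{Cha00} computes it by trying all ratios between the sizes of the two sides, an idea that we also use. It can be maintained in polylogarithmic time~\cite{SW20,LQ23}.

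\paragraph{Sampling walks.}
Cheng, Cheng, Liu, Peng, and Teng~\cite{CCLPT15} sparsify powers of a random-walk matrix by extending edges randomly in both directions. Durfee, Gao, Goranci, and Peng~\cite{DGGP19} maintain Schur complements of Laplacians in this way. Our sampler has the same form. For Laplacians, the right transition probabilities can be read off the edge weights. In our problem they depend on the unknown top eigenvector.

\begin{table}[h]
\centering\small
\begin{tabular}{l|l|c|l|l}
\textbf{Matrix} & \textbf{Updates} & \textbf{Guarantee} & \textbf{Time per nonzero} & \textbf{Source}\\
\hline\hline
symmetric & fully dynamic & $1+\eps$ & $O(n^{1.447})$ & \cite{San04}\\
symmetric & fully dynamic & $1+\eps$ & $O(n^{1.407})$ & \cite{BNS19}\\
positive semidefinite & decreasing & $1+\eps$ & $\polylog n$, amortized & \cite{AS25}\\
$0/1$ & fully dynamic & $O(\log n)$ & $\polylog n$, worst-case & \cite{KV99,SW20,LQ23}\\
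\hline
nonnegative & fully dynamic & $1+\eps$ & $\polylog n$, worst-case & Theorem~\ref{thm:main}
\end{tabular}
\caption{Dynamic approximation of the top eigenvalue or singular value, for fixed $\eps$ and polynomially bounded values.}
\label{tab:results}
\end{table}

\subsection{Preliminaries}\label{sec:prelim}

A \emph{network} $H=(V,E,w)$ is a bipartite multigraph with positive edge weights. We call its two sides \emph{rows} and \emph{columns}. Its \emph{matrix} has as entry $(u,v)$ the total weight of the edges between row $u$ and column $v$. We write $\|H\|$ for the norm of this matrix. It equals the largest eigenvalue of the symmetric weighted adjacency matrix $A_H$ on all of $V$. We view the input matrix as a network, so that changing an entry is at most one edge deletion and one edge insertion. The weight $w(\omega)$ of a walk $\omega=(v_0,e_1,v_1,\dots,e_k,v_k)$ is $\prod_i w(e_i)$.

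Logarithms are to base $2$, and $n$ exceeds a large constant. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-c}$ for a constant $c$ of our choice, and $C$ is a sufficiently large constant depending on $c$. We may assume that
\begin{equation}\label{eq:wlog}
\eps^{-1}\log^2(2/\eps)\le\log n .
\end{equation}
Otherwise Theorem~\ref{thm:main} allows $\poly(n/\eps)$ time per update, and we can rerun the power method. Under~\eqref{eq:wlog}, all numbers that we store are rationals with $\polylog n$ bits, so we count arithmetic operations and random choices at unit cost. Vertices are kept in search trees and are stored only while they have an incident edge.

We use Hall's theorem, the Perron--Frobenius theorem, Chernoff bounds, and the following inequality.

\begin{theorem}[Matrix Bernstein, {\cite[Theorem 1.6]{Tro12}}]\label{thm:bernstein}
Let $Z_1,Z_2,\dots$ be finitely many independent random $d\times d$ matrices with $\Ex Z_j=0$ and $\|Z_j\|\le L$. Suppose that $\|\sum_j\Ex Z_jZ_j^\top\|$ and $\|\sum_j\Ex Z_j^\top Z_j\|$ are at most $\sigma^2$. Then for all $\delta>0$,
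\[
\Pr\Big[\big\|\textstyle\sum_jZ_j\big\|\ge\delta\Big]\le 2d\exp\left(-\frac{\delta^2/2}{\sigma^2+L\delta/3}\right).
\]
\end{theorem}

\section{Overview of techniques}

An orientation bounds the density of a graph by splitting each edge additively between its endpoints. To bound the norm, we split each edge multiplicatively: an edge of weight $w$ puts load $w2^{h}$ on one endpoint and $w2^{-h}$ on the other. If every vertex has load at most $\kappa$, then the norm is at most $\kappa$. This is a form of the Schur test; see also~\cite{LM16}. We think of the integer $h$ as a difference in height between the endpoints. After guessing the answer and rescaling, our task is to distinguish norm at most $1$ from norm at least $1+\eps$.

\paragraph{From Orientations to a Crude Estimate.}
Suppose that all weights exceed $2^{-r}$. From several locally balanced orientations we obtain height differences with $\kappa=O(r^2)$, which change in few places per update. For the input we have $r=O(\log n)$.

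\paragraph{From a Crude Estimate to an Accurate One.}
The $t$-th power of the matrix turns the gap $1+\eps$ into $(1+\eps)^t$. A crude estimate detects this gap once $t\approx\eps^{-1}\log\kappa$. However, one edge can affect polynomially many rows of the power. We therefore keep only the walks that end at their starting height and never rise above it. Our structural theorem shows that this loses only a factor $\poly(t,r)$ in the norm. The remaining walks can be sampled with about $\kappa^{O(t)}$ trials per edge. For $r=\Theta(\log n)$ this is $2^{O((\log\log n)^2/\eps)}$, which is still too slow.

\paragraph{From Quasi-Polylogarithmic to Polylogarithmic Time.}
We first shrink $r$, with almost no loss in accuracy. We fix a narrow window of heights and replace each excursion below the window by a single edge. An edge at depth $g$ below the window needs only $\kappa^{O(t)}4^{-g}$ trials. So we forbid a band of $g=O(t\log\kappa)$ heights directly below the window, which makes all excursions cheap to sample. The band does little harm, because a short walk can always be shifted vertically to avoid it. The resulting network has $r=\poly(\eps^{-1}\log\log n)$, and on it we can afford to take the power.

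\subsection{Parameters and Invariants}

A \emph{tilt} of an edge set $F$ assigns to each edge $e=uv$ in $F$ integers $h(e,u)=-h(e,v)$. Here $h(e,u)$ is the height gained by traversing $e$ from $u$ to $v$. The tilt has \emph{range} $r$ if $|h(e,u)|\le r$ throughout. Our first invariant has a parameter $\kappa\ge1$.

\begin{invariant}\label{inv:load}
Every vertex $u$ satisfies $\displaystyle\sum_{e\in F,\ e\ni u}w(e)\,2^{h(e,u)}\le\kappa$.
\end{invariant}

\begin{observation}\label{obs:schur}
If Invariant~\ref{inv:load} holds with $F=E$, then $\|H\|\le\kappa$.
\end{observation}
\begin{proof}
For every vector $x$,
\[
x^\top A_Hx=\sum_{e=uv}2w(e)x_ux_v\le\sum_{e=uv}w(e)\left(2^{h(e,u)}x_u^2+2^{h(e,v)}x_v^2\right)\le\kappa\|x\|^2.\qedhere
\]
\end{proof}

We obtain tilts from partial orientations of auxiliary unweighted multigraphs. These satisfy a capped version of the invariant of~\cite{KKPS14}, with an integer parameter $D$. We write $d^+(u)$ for the out-degree of $u$.

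\begin{invariant}\label{inv:orient}
All out-degrees are at most $D$. Every edge oriented from $u$ to $v$ has $d^+(u)\le d^+(v)+1$. Both endpoints of every unoriented edge have out-degree $D$.
\end{invariant}

\section{A Structural Theorem}\label{sec:structure}

This section relates the norm of a network to two families of short walks. Let $H$ be a network with a tilt of range $r$ on all of its edges. A \emph{lifted walk} is a walk $(v_0,e_1,\dots,e_k,v_k)$ together with an integer starting height $y_0$. Its later heights are $y_i=y_{i-1}+h(e_i,v_{i-1})$, and we say that it goes from $(v_0,y_0)$ to $(v_k,y_k)$.

Fix integers $s\ge1$ and $g\ge0$, and put
\[
t=2s,\qquad W=sg,\qquad T=V\times\{0,\dots,W\}.
\]
A lifted walk is \emph{admissible} if each of its heights $y$ satisfies $0\le y\le W$ or $y<-g$. We define:
\begin{itemize}[noitemsep]
\item $\cA$, the admissible walks of length exactly $t$ with both ends in $T$;
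\item $\cE$, the admissible walks of length between $1$ and $t$ with both ends in $T$ and no interior point in $T$. We call these \emph{excursions}.
\end{itemize}
For a family $\cP$ of lifted walks with both ends in $T$, let $M[\cP]$ be the $T\times T$ matrix whose entry $(a,b)$ is the total weight of the walks in $\cP$ from $a$ to $b$.

\begin{theorem}\label{thm:structure}
Let $\Gamma=(t+1)^2(W+1)(W+1+sr)$. Then:
\begin{enumerate}[(a),noitemsep]
\item if $\|H\|\le1$, then $\|M[\cA]\|\le1$ and $\|M[\cE]\|\le1$;
\item $\|H\|^t\le\Gamma\cdot\|M[\cA]\|$;
\item $\|H\|^t\le t\,\Gamma\cdot\max\{1,\|M[\cE]\|\}^t$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove the three parts in order.

\subparagraph{The upper bound (a).}
Taking a Perron vector on each connected component gives a positive vector $f$ with $A_Hf\le f$. Consider the random walk that leaves $u$ along $e=uv$ with probability $w(e)f(v)/f(u)$, and stops with the remaining probability. Started at $(v_0,y_0)$, it begins with a given lifted walk $\omega$ with probability $w(\omega)f(v_k)/f(v_0)$.

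Let $\cP$ be $\cA$ or $\cE$. No walk in $\cP$ is a proper prefix of another. So for a fixed start, these events are disjoint over $\omega\in\cP$. Hence $M[\cP]\hat f\le\hat f$ for the positive vector $\hat f(v,y)=f(v)$, and the spectral radius of $M[\cP]$ is at most $1$. The family $\cP$ is closed under reversal, so $M[\cP]$ is symmetric and its norm is at most $1$.

\subparagraph{The lower bound (b).}
Let $\lambda=\|H\|$, which we may assume to be positive. Let $f$ now be a nonnegative unit vector with $A_Hf=\lambda f$. For each $k$, give a walk $\omega$ of length $k$ the probability
\[
f(v_0)\,w(\omega)\,f(v_k)/\lambda^k .
\]
These numbers sum to $f^\top A_H^kf/\lambda^k=1$. (This is the Parry measure~\cite{Par64}.) The distribution is invariant under reversal. Since $A_Hf=\lambda f$, the subwalk of length $j$ at any fixed position is distributed as a random walk of length $j$.

Call a walk \emph{descending} if none of its heights exceeds its starting height, and let $q$ be the probability that a random walk of length $s$ is descending. In a random walk of length $2s$, let $i$ be a position of maximum height. If $i\le s$, the subwalk from position $i$ to $i+s$ is descending. If $i>s$, the reversed subwalk from position $i$ to $i-s$ is descending. So one of $2s+1$ events, each of probability $q$, always occurs. Thus $q\ge1/(t+1)$.

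Every descending walk of length $s$ is admissible for some starting height in $\{0,\dots,W\}$. Indeed, its heights never exceed $W$, and each of its $s$ later points lies in the band $\{-g,\dots,-1\}$ for at most $g$ starting heights. This rules out at most $sg<W+1$ choices.

Let $T'=V\times\{-sr,\dots,W\}$. It contains the end of every admissible walk of length $s$ that starts in $T$. Let $Z$ be the $T\times T'$ matrix of total weights of these walks. Splitting a walk of $\cA$ at its midpoint shows that $M[\cA]=ZZ^\top$. Define $x\in\mathbb R^T$ and $x'\in\mathbb R^{T'}$ by giving $(v,y)$ the value $f(v)$. By the previous paragraph, $x^\top Zx'\ge\lambda^sq$. Moreover $\|x\|^2=W+1$ and $\|x'\|^2=W+1+sr$. Therefore
\[
\|M[\cA]\|=\|Z\|^2\ge\frac{\lambda^{2s}q^2}{(W+1)(W+1+sr)}\ge\frac{\lambda^t}{\Gamma}.
\]

\subparagraph{The lower bound (c).}
Cutting a walk of $\cA$ at its visits to $T$ splits it into at most $t$ excursions. So $M[\cA]\le\sum_{k=1}^tM[\cE]^k$ entrywise. The norm is monotone on nonnegative matrices, which gives $\|M[\cA]\|\le t\max\{1,\|M[\cE]\|\}^t$. Now apply (b).
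\end{proof}

\section{Maintaining the Invariants}\label{sec:invariants}

We first maintain Invariant~\ref{inv:orient}, and then use it to maintain Invariant~\ref{inv:load}. Both data structures keep their invariant and their running time on every input. If the input is too dense, they leave some edges out.

\subsection{Maintaining Invariant~\ref{inv:orient}}

\begin{lemma}\label{lem:orient}
In a dynamic loopless multigraph with at most $m$ edges, we can deterministically maintain Invariant~\ref{inv:orient} in $O(D^2\log m)$ worst-case time per update. Suppose that the current multigraph has an orientation with out-degrees at most $k$, where $k\ge1$ and $D>2k+\log m$. Then the algorithm currently orients all edges.
\end{lemma}

\begin{proof}
Each vertex stores its out-edges and its unoriented edges in lists. It stores its in-edges in a search tree, keyed by the out-degree of the tail. Below, $d$ denotes the out-degrees before the update.

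\subparagraph{Insertions.}
Let the new edge be $uv$ with $d(u)\le d(v)$. If $d(u)=D$, leave it unoriented. Otherwise orient it out of $u$ and set $x\gets u$. While $x$ has an out-edge to some $z$ with $d(z)<d(x)$, flip that edge and set $x\gets z$.

Only the final $x$ changes its out-degree, which becomes $d(x)+1\le D$. Its out-edges all lead to vertices $z$ with $d(z)\ge d(x)$. The new edge and the flipped edges also have $d(\text{tail})\le d(\text{head})$. So the invariant holds.

\subparagraph{Deletions.}
An unoriented edge is simply removed. For an oriented edge, let $x$ be its tail and remove the edge. While $x$ has an in-edge from some $z$ with $d(z)>d(x)$, flip that edge and set $x\gets z$. Now only the final $x$ has lost an out-edge.

If $x$ has an unoriented edge, orient one such edge out of $x$. Both of its endpoints have $d=D$, and all out-degrees are as before. Otherwise the out-degree of $x$ drops by one. This is allowed, because all in-edges of $x$ come from vertices $z$ with $d(z)\le d(x)$. In both cases the flipped edges have $d(\text{tail})<d(\text{head})$, so the invariant holds.

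\subparagraph{Time spent.}
In both loops $d(x)$ is strictly monotone, so there are at most $D$ iterations. Each one inspects $O(D)$ edges. At the end we update the keys of the at most $D$ out-edges of $x$.

\subparagraph{All edges are oriented.}
Suppose not, and let $X_j=\{v\mid d^+(v)\ge D-j\}$. Then $X_0$ is nonempty. All out-edges of $X_j$ lie inside $X_{j+1}$, which spans at most $k|X_{j+1}|$ edges. Hence $(D-j)|X_j|\le k|X_{j+1}|$, and so $|X_{D-2k}|\ge2^{D-2k}>m$. But each vertex of $X_{D-2k}$ has an out-edge, a contradiction.
\end{proof}

\subsection{Maintaining Invariant~\ref{inv:load}}

\begin{theorem}\label{thm:tilt}
Let $r\le n$ be a positive integer. Let $H$ be a network with $n^{O(1)}$ edges, all of weight greater than $2^{-r}$, subject to oblivious edge insertions and deletions. We can maintain a set $F\subseteq E$ and a tilt of $F$ with range $r$, in $\poly(r,\log n)$ worst-case time per update, such that:
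\begin{itemize}[noitemsep]
\item Invariant~\ref{inv:load} always holds with $\kappa=96r^2$, and
\item at any fixed time at which $\|H\|\le1$, w.h.p.\ $F=E$.
\end{itemize}
\end{theorem}

\begin{proof}
Edges of weight greater than $1$ never enter $F$; there are none if $\|H\|\le1$. For $b=0,\dots,r-1$, \emph{bucket} $b$ consists of the edges with weight in $(2^{-b-1},2^{-b}]$. We treat each bucket separately. Fix $b$ and let $\mu=2^{b+1}$. For each \emph{index} $i\in\{-b-1,\dots,b+1\}$, define the integers $p_i=\mu2^i$ and $q_i=\mu2^{-i}$. At each index, an edge of the bucket may be \emph{held} by its row, by its column, by both, or by neither.

\subparagraph{The data structure.}
At index $b+1$, each row holds as many of its edges as it can, up to $p_{b+1}=\mu^2$, and columns hold nothing. At index $-b-1$, each column likewise holds up to $q_{-b-1}=\mu^2$ of its edges, and rows hold nothing.

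For each other index $i$ we build an auxiliary multigraph. Let $m$ bound the number of edges of $H$, and let $K=\lceil C\log(mn)\rceil$. Each row has $p_i$ clones and each column has $q_i$ clones. When an edge is inserted, we create $K$ copies of it. Each copy independently joins a uniformly random clone of its row to a uniformly random clone of its column. We apply Lemma~\ref{lem:orient} to this multigraph with $D=6K$. A vertex holds an edge if at least $K/2$ of its copies are oriented out of clones of that vertex. At every index $i$, therefore, a row holds at most $12p_i$ edges and a column holds at most $12q_i$ edges.

An edge $e$ with row $u$ and column $v$ belongs to $F$ if, for some $i$, it is held by $u$ at index $i$ and by $v$ at index $i-1$. We take the least such $i$ and set $h(e,u)=-i$ and $h(e,v)=i$. Note that $-b\le i\le b+1$, so the tilt has range $r$.

\subparagraph{Invariant~\ref{inv:load}.}
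The edges of bucket $b$ that use index $i$ contribute at most $12p_i\cdot2^{-b}\cdot2^{-i}=24$ to the load of a row. They contribute at most $12q_{i-1}\cdot2^{-b}\cdot2^{i}=48$ to the load of a column. There are $\sum_{b<r}(2b+2)\le2r^2$ pairs $(b,i)$, so every load is at most $96r^2$.

\subparagraph{No edge is left out.}
Suppose that $\|H\|\le1$. With all weights set to $1$, the bucket has norm at most $\mu$. The degree of a vertex is at most the sum of the squares of its edge multiplicities, and hence at most $\mu^2$. So every edge is held by its row at index $b+1$, and by its column at index $-b-1$.

Consider any other index $i$. Between a set $X$ of rows and a set $Y$ of columns, the bucket has at most
\[
\mu\sqrt{|X||Y|}=\sqrt{p_i|X|\cdot q_i|Y|}\le p_i|X|+q_i|Y|
\]
edges. By Hall's theorem, we can assign each edge to an endpoint so that a row receives at most $p_i$ edges and a column at most $q_i$. Fix such an assignment; it does not depend on the choices of clones. Orient each copy out of its clone of the assigned endpoint.

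For a given copy, the number of other copies with the same tail is a sum of independent indicators with mean at most $K$. It exceeds $2K$ with probability at most $e^{-K/3}$. By a union bound over all copies, indices and buckets, w.h.p.\ each auxiliary multigraph has an orientation with out-degrees at most $k=2K+1$. Since $6K>2k+\log(mK)$, Lemma~\ref{lem:orient} shows that the algorithm orients all copies. So every edge is held by some endpoint at every index.

Finally, for an edge $e$, let $i$ be the least index at which its row holds it. Then $i>-b-1$, and its column holds it at index $i-1$. Thus $e\in F$.

\subparagraph{Time spent.}
An update to $H$ inserts or deletes $O(rK)$ copies, and each of these changes the orientation of $O(K)$ copies. It causes $O(1)$ changes at the two extreme indices. For each affected edge we recompute the least valid index in $O(r)$ time.
\end{proof}

We report the changes to $F$ as deletions followed by insertions. An edge whose tilt changes is deleted and then inserted as a new edge. In this order, Invariant~\ref{inv:load} also holds at all intermediate steps.

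\section{Sampling Walks}\label{sec:sampling}

We now maintain an approximation of $M[\cA]$ or $M[\cE]$, defined over the edges of $F$. Both families have the following property, which is what makes them cheap to sample.

\begin{observation}\label{obs:deep}
In an excursion of length at least $2$, every edge has an end of height at most $-g$. If $g=0$, the same holds for every walk in $\cA$.
\end{observation}

\begin{theorem}\label{thm:sample}
Let $F$ be a set of $n^{O(1)}$ tilted edges, subject to oblivious insertions and deletions, that always satisfies Invariant~\ref{inv:load}. Let $t,g,W,T$ be as in Section~\ref{sec:structure}, with $|T|\le n^2$. Let $\cP=\cE$, or let $\cP=\cA$ and $g=0$. For $0<\delta\le1$, put
\[
R=\left\lceil C\,t\,\kappa^t\delta^{-2}\log n\right\rceil,\qquad N=\left\lceil R\,\kappa^t\,4^{-g}\right\rceil .
\]
We can maintain a network $H'$, whose rows and columns are two copies of $T$, such that:
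\begin{itemize}[noitemsep]
\item $H'$ has at most $2t^2(W+1)N|F|$ edges, each of weight at least $4^{-W}/R$;
\item at any fixed time, w.h.p.\ $\big|\,\|H'\|-\|M[\cP]\|\,\big|\le\delta$; and
\item each update to $F$ takes $N\cdot\poly(t,W,\log n)$ time w.h.p.
\end{itemize}
\end{theorem}

\begin{proof}
For a walk $\omega\in\cP$ with heights $y_0,\dots,y_k$, define its \emph{rate} as
\[
p(\omega)=R\,w(\omega)\,2^{y_0+y_k}.
\]
A \emph{sample} of $\omega$ is an edge of $H'$ from row $(v_0,y_0)$ to column $(v_k,y_k)$, of weight
\[
w(\omega)/p(\omega)=2^{-y_0-y_k}/R\in[4^{-W}/R,\ 1/R].
\]
Each edge of $F$ keeps a list of the samples whose walks use it. When the edge is deleted, we delete these samples.

\subparagraph{Insertions.}
Let $e$ be inserted. First consider each of the at most $2(W+1)$ walks $\omega\in\cP$ that consist of $e$ alone. If $p(\omega)<1$, we create a sample of $\omega$ with probability $p(\omega)$. Otherwise we add the corresponding edge to $H'$ with certainty and with weight $w(\omega)$, which is at least $w(\omega)/p(\omega)$. This edge also stays until $e$ is deleted.

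For longer walks we use random steps. A \emph{step} from $u$ traverses each incident edge $e'\in F$ with probability $w(e')2^{h(e',u)}/\kappa$, and fails with the remaining probability. This is well defined by Invariant~\ref{inv:load}. It takes $O(\log n)$ time if $u$ keeps its edges in a search tree with subtree sums.

For each length $k\in\{2,\dots,t\}$, each position $i\in\{1,\dots,k\}$, each direction $(v_{i-1},v_i)$ of $e$, and each $y_0\in\{0,\dots,W\}$, we run $N$ independent \emph{trials}:
\begin{enumerate}[noitemsep]
\item Take $i-1$ steps from $v_{i-1}$ and $k-i$ steps from $v_i$. Stop if a step fails.
\item Join the reverse of the first walk, the edge $e$, and the second walk. Let $\omega$ be the result, lifted to start at height $y_0$.
\item Stop unless $\omega\in\cP$ and $i$ is the first position at which $e$ occurs in $\omega$.
\item Create a sample of $\omega$ with probability $p(\omega)/(NQ)$, where $Q$ is the probability that the first two steps of the trial produce $\omega$.
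\end{enumerate}

\subparagraph{The trials are well defined.}
The height differences telescope along each of the two walks, so
\[
Q=\kappa^{1-k}\cdot\frac{w(\omega)}{w(e)}\cdot2^{y_0-y_{i-1}}\cdot2^{y_k-y_i}.
\]
Invariant~\ref{inv:load} gives $w(e)2^{|y_i-y_{i-1}|}\le\kappa$. Together with Observation~\ref{obs:deep}, this yields
\begin{equation}\label{eq:ratio}
\frac{p(\omega)}{Q}=R\,\kappa^{k-1}\cdot w(e)2^{|y_i-y_{i-1}|}\cdot4^{\min\{y_{i-1},y_i\}}\le R\,\kappa^t\,4^{-g}\le N .
\end{equation}
So the probability in step 4 is at most $1$. A trial samples each walk that can pass its step 3 with probability exactly $p(\omega)/N$.

\subparagraph{Correctness.}
Fix a time. Each trial, and each random choice for a walk of length $1$, contributes a matrix $X_j$ to the matrix of $H'$. It has a single nonzero entry if a sample was created and still exists, and it is zero otherwise. The updates to $F$ do not depend on our random choices, so the $X_j$ are independent.

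Let $\omega\in\cP$ be a walk of length at least $2$ in the current set $F$. Only trials of its most recently inserted edge can have sampled it. All its other edges were present when those trials were run. Exactly $N$ of the trials match its length, its starting height, and the first occurrence of that edge. So the expected number of samples of $\omega$ is $p(\omega)$, and their expected total weight is $w(\omega)$. Walks of length $1$ also have the right expected weight. Hence the matrix of $H'$ equals $M[\cP]+\sum_j(X_j-\Ex X_j)$.

We have $\|X_j-\Ex X_j\|\le2/R$. The matrix $\sum_j\Ex X_jX_j^\top$ is diagonal, and its entry at $a\in T$ is at most
\[
\sum_{\omega\in\cP\text{ from }a}\frac{w(\omega)^2}{p(\omega)}
=\frac1R\sum_{\omega\in\cP\text{ from }a}w(\omega)2^{-y_0-y_k}
\le\frac1R\sum_{\omega\in\cP\text{ from }a}w(\omega)2^{y_k-y_0}
\le\frac{t\kappa^t}{R}.
\]
The first inequality uses $y_k\ge0$. For the second, applying Invariant~\ref{inv:load} $k$ times shows that the walks of length $k$ contribute at most $\kappa^k$ to the sum. Reading the walks backwards gives the same bound for $\sum_j\Ex X_j^\top X_j$. Centering the $X_j$ only decreases these two matrices in the positive semidefinite order. By Theorem~\ref{thm:bernstein}, the norm of $\sum_j(X_j-\Ex X_j)$ exceeds $\delta$ with probability at most
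\[
2n^2\exp\left(-\frac{\delta^2R}{4t\kappa^t}\right)\le2n^{2-C/4}.
\]

\subparagraph{Time spent.}
An insertion makes at most $2t^2(W+1)N$ attempts to create an edge, each in $O(t\log n)$ time. This also bounds the size of $H'$.

A deletion of $e$ takes $O(t\log n)$ time for each sample that uses $e$. Fix a length $k\ge2$, a position, a direction, and a starting height. Inequality~\eqref{eq:ratio} holds for every walk of $\cP$ through $e$ with these parameters, and the values $Q$ of these walks sum to at most $1$. So their rates sum to at most $N$. The number of samples that use $e$ is thus a sum of independent indicators with mean at most $2t^2(W+1)N$. By a Chernoff bound, it is $O(t^2(W+1)N+\log n)$ w.h.p.
\end{proof}

\section{Obtaining a \texorpdfstring{$(1+\eps)$}{(1+eps)} Approximation}

We first combine the previous sections into a test for one threshold. Let $\delta=1/\lceil10/\eps\rceil$. By~\eqref{eq:wlog}, we have $1/\delta=O(\log n)$.

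\begin{theorem}\label{thm:test}
Let $H_1$ be a network with $2n$ vertices and at most $n^2$ edges, subject to oblivious updates. Suppose that all weights exceed $2^{-r_1}$, where $r_1=O(\log n)$. We can maintain an answer, \textsc{small} or \textsc{large}, such that for each update, w.h.p.:
\begin{itemize}[noitemsep]
\item if $\|H_1\|\le1$, then the answer is \textsc{small};
\item if the answer is \textsc{small}, then $\|H_1\|\le(1+\delta)^4$; and
\item the update takes $2^{O(\delta^{-1}\log^2\delta^{-1})}\log^{O(1)}n$ time.
\end{itemize}
\end{theorem}

\begin{proof}
We maintain three networks $H_1,H_2,H_3$, where the weights of $H_j$ exceed $2^{-r_j}$. On each $H_j$ we run Theorem~\ref{thm:tilt}, which gives a tilted set $F_j$ with $\kappa_j=96r_j^2$. We answer \textsc{small} exactly when $F_j=E(H_j)$ for all three $j$. The networks $H_2$ and $H_3$ come from Theorem~\ref{thm:sample}, with even lengths $t_1$ and $t_2$ that we choose below. We write $R_j,N_j,\Gamma_j$ for the values of $R,N,\Gamma$ that belong to $F_j$.

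\begin{enumerate}
\item We sample the excursions $\cE$ of $F_1$ with length $t_1$ and accuracy $\delta$. We use the band $g=\lceil\frac12\log(R_1\kappa_1^{t_1})\rceil$, so that $N_1=1$, and the window $W=gt_1/2$. Dividing all weights by $1+\delta$ gives $H_2$. We may take $r_2=2W+\lceil\log R_1\rceil+2$.
\item We sample the walks $\cA$ of $F_2$ with length $t_2$ and accuracy $1$, and with band and window both $0$. Dividing all weights by $2$ gives $H_3$. We may take $r_3=\lceil\log R_2\rceil+2$.
\end{enumerate}

\subparagraph{Choice of parameters.}
We choose the lengths so that
\begin{equation}\label{eq:lengths}
t_1\Gamma_1\le(1+\delta)^{t_1}\qquad\text{and}\qquad(2\kappa_3+1)\,\Gamma_2\le(1+\delta)^{t_2}.
\end{equation}
Let $\ell=\log\log n$ and $x=\log(\ell/\delta)$, and note that $(1+\delta)^t\ge2^{\delta t}$.

For any $t_1$ we have $\log\kappa_1=O(\ell)$. Hence $\log R_1$ and $g$ are $O(t_1\ell)$, and $W=O(t_1^2\ell)$. It follows that $t_1\Gamma_1\le(t_1\log n)^{O(1)}$. So the first inequality holds for $t_1=\Theta(\ell/\delta)$ with a large enough constant. This choice gives
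\[
r_2=O(\ell^3/\delta^2)\qquad\text{and}\qquad\log\kappa_2=O(x).
\]
For any $t_2$ we then have $r_3=O(t_2x+\ell)$, and thus $(2\kappa_3+1)\Gamma_2\le(t_2\ell/\delta)^{O(1)}$. So the second inequality holds for $t_2=\Theta(x/\delta)$ with a large enough constant.

With these choices, $t_1,t_2,W,r_1,r_2,r_3$ are all $\log^{O(1)}n$, and
\[
N_2=\lceil R_2\kappa_2^{t_2}\rceil=2^{O(x^2/\delta)}\log n .
\]
If $1/\delta\le\sqrt\ell$, then $x^2/\delta=O(\sqrt\ell\log^2\ell)=O(\ell)$. Otherwise $x\le3\log\delta^{-1}$. In both cases,
\begin{equation}\label{eq:N}
N_2\le2^{O(\delta^{-1}\log^2\delta^{-1})}\log^{O(1)}n .
\end{equation}
By~\eqref{eq:wlog} this is $n^{O(1)}$, so all three networks have $n^{O(1)}$ edges. In both applications of Theorem~\ref{thm:sample}, we have $|T|\le4n(W+1)\le n^2$.

\subparagraph{Correctness.}
The five data structures form a chain, and each uses its own random bits. Once we fix the bits of its predecessors, each one receives a fixed sequence of updates. So Theorems~\ref{thm:tilt} and~\ref{thm:sample} apply, and w.h.p.\ all their guarantees hold at the end of the given update.

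Suppose that $\|H_1\|\le1$. Then $F_1=E(H_1)$. Theorem~\ref{thm:structure}(a) gives $\|M[\cE]\|\le1$, and so $\|H_2\|\le1$. Hence $F_2=E(H_2)$. In the same way $\|M[\cA]\|\le1$, so $\|H_3\|\le1$ and $F_3=E(H_3)$. The answer is \textsc{small}.

Conversely, suppose that the answer is \textsc{small}. Observation~\ref{obs:schur} gives $\|H_3\|\le\kappa_3$, and so $\|M[\cA]\|\le2\kappa_3+1$. By Theorem~\ref{thm:structure}(b) and~\eqref{eq:lengths},
\[
\|H_2\|^{t_2}\le\Gamma_2(2\kappa_3+1)\le(1+\delta)^{t_2}.
\]
Thus $\|M[\cE]\|\le(1+\delta)^2+\delta\le(1+\delta)^3$. By Theorem~\ref{thm:structure}(c) and~\eqref{eq:lengths},
\[
\|H_1\|^{t_1}\le t_1\Gamma_1(1+\delta)^{3t_1}\le(1+\delta)^{4t_1}.
\]

\subparagraph{Time spent.}
The time that a data structure spends also bounds the number of updates that it passes on. The second sampler spends $N_2\log^{O(1)}n$ time per update that it receives. Each of the other four data structures spends $\log^{O(1)}n$. By a union bound over these $n^{O(1)}$ internal updates, the total is $N_2\log^{O(1)}n$ w.h.p. Now apply~\eqref{eq:N}.
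\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $A=0$, we output $0$. Otherwise $1\le\|A\|\le nU$. Let $\tau_i=(1+\delta)^i$. At all times, we run Theorem~\ref{thm:test} on $A/\tau_i$ for $i=0,\dots,\lceil\log_{1+\delta}(nU)\rceil$, with $r_1=\lceil\log(nU)\rceil+2$. These are $O(\delta^{-1}\log n)$ tests, which gives the claimed update time.

W.h.p.\ all tests are correct. Then the last one answers \textsc{small}. Let $i$ be the least index whose test answers \textsc{small}, and output $\tilde\lambda=\tau_i/(1+\delta)$. If $i>0$, then test $i-1$ answers \textsc{large}, so $\|A\|>\tilde\lambda$. If $i=0$, then $\|A\|\ge1>\tilde\lambda$. Finally,
\[
\|A\|\le(1+\delta)^4\tau_i=(1+\delta)^5\tilde\lambda\le e^{\eps/2}\tilde\lambda\le(1+\eps)\tilde\lambda.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

In this section $\eps>0$ is fixed. As in Theorem~\ref{thm:main}, the guarantees hold w.h.p.\ for each update of an oblivious adversary.

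\subsection{Spectral radius of a graph}

\begin{corollary}
Let $G$ be an initially empty graph on $n$ vertices, subject to insertions and deletions of edges with positive integer weights at most $n^{O(1)}$. In $\polylog n$ worst-case time per update, we can maintain a $(1+\eps)$-approximation of:
\begin{itemize}[noitemsep]
\item the spectral radius of $G$ and the largest eigenvalue of its signless Laplacian, if $G$ is undirected;
\item the largest singular value of its adjacency matrix, if $G$ is directed.
\end{itemize}
\end{corollary}
\begin{proof}
Each quantity is the norm of a nonnegative integer matrix in which an edge update changes at most four entries. Apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Rank-one updates}

\begin{corollary}
Let $S$ be an initially empty collection of at most $n^{O(1)}$ vectors in $\{0,\dots,U\}^n$, where $U=n^{O(1)}$. We can maintain a $(1+\eps)$-approximation of the largest eigenvalue of $\sum_{v\in S}vv^\top$, such that inserting or deleting a vector with $z\ge1$ nonzeros takes $z\cdot\polylog n$ worst-case time.
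\end{corollary}
\begin{proof}
Store the vectors as the rows of a matrix $B$, padded with zeros to be square. Then $\sum_{v\in S}vv^\top$ has largest eigenvalue $\|B\|^2$, and an update changes $z$ entries of $B$. Apply Theorem~\ref{thm:main} with accuracy $\min\{\eps,1\}/3$, and square the estimate.
\end{proof}

\end{document}
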